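\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\CC{{\mathbb C}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}
\def\HH{{\mathbb H}}\def\EE{{\mathbb E}}\def\MM{{\mathbb M}}\def\Sf{{\mathbb S}}
\def\D{{\mathcal D}}\def\cH{{\mathcal H}}\def\I{{\mathcal I}}\def\K{{\mathcal K}}
\def\M{{\mathcal M}}\def\U{{\mathcal U}}\def\X{{\mathcal X}}
\def\p{\partial}\def\ii{\sqrt{-1}}\def\e{{\bf e}}\def\bu{{\bf u}}\def\by{{\bf y}}
\def\sg{{\mathsf g}}\def\sa{{\mathsf a}}\def\sx{{\mathsf x}}\def\sy{{\mathsf y}}
\def\res{\mathop{\rm res}}\def\Im{{\rm Im}\,}\def\Sp{{\rm Sp}}\def\SL{{\rm SL}}

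\begin{document}
\title{Frobenius manifolds for marked bordered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakago, Shiraishi and Takahashi attached to the nodal quiver a Frobenius manifold which comes both from a primitive form and from an elliptic Weyl group, and whose Stokes matrices are the Euler matrices of full exceptional collections. Its Lyashko--Looijenga map is a covering; we call such a Frobenius manifold complete. We prove that the partially wrapped Fukaya category of a marked bordered surface with an orientable line field has a complete Frobenius manifold if and only if the genus is at most one. In genus one, for any boundary and any marked points, we identify it with an orbit space of an elliptic Weyl group and compute its Gamma-integral structure. We also show that the Euler form determines it up to the action of $\SL(2;\CC)$ on the modular parameter.
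\end{abstract}
\maketitle

\section{Introduction}

Frobenius structures arise from several unrelated sources. K.~Saito found them in the theory of primitive forms and in the invariant theory of finite reflection groups \cite{Sa1}, and Dubrovin constructed them on Hurwitz spaces \cite{Du1}. The construction by invariants was later carried over to extended affine Weyl groups \cite{DZ}, Jacobi groups \cite{Be} and elliptic Weyl groups \cite{Sa2,Sat}. Categories enter through Dubrovin's conjecture \cite{Du3}, which predicts that the Stokes matrix of a semi-simple Frobenius manifold is the Euler matrix of a full exceptional collection.

Nakago, Shiraishi and Takahashi \cite{NST} matched these points of view for the derived category of the nodal quiver. This is the partially wrapped Fukaya category of a torus with one boundary component and two marked points. They proved that the Frobenius structure defined by the Weierstrass function and the primitive form $2\pi\ii dz$ is isomorphic to the one defined by the invariants of an elliptic Weyl group. They also showed that it has a potential over $\QQ$ and satisfies the analogue of Dubrovin's conjecture. Their result is global: the Lyashko--Looijenga map is a covering of the configuration space, which allows its fibers to be compared with full exceptional collections.

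In this paper we determine for which surfaces this picture holds. Let $\Sf$ be a compact connected oriented surface of genus $g$ with $b\ge1$ boundary components. Let $\MM$ consist of $n_j\ge1$ marked points on the $j$-th component, with $m:=\sum n_j\ge2$, and let $\ell$ be an orientable line field. Write $\D$ for the partially wrapped Fukaya category of $(\Sf,\MM,\ell)$ over $\CC$ \cite{HKK}. A Frobenius manifold is \emph{complete} if its Lyashko--Looijenga map is a covering over the configuration space of distinct points. It is a Frobenius manifold \emph{for $\D$} if its Stokes matrix is the Euler matrix of a full exceptional collection in $\D$.

\begin{thm}\label{main}
\begin{enumerate}
\item A complete Frobenius manifold for $\D$ exists if and only if $g\le1$.
\item Let $g=1$. The primitive form $2\pi\ii dz$ makes the space $M$ of elliptic functions with poles of orders $n_1,\dots,n_b$ a complete Frobenius manifold for $\D$. It is isomorphic to the Frobenius manifold defined by the invariants of the elliptic Weyl group of type $A_{m-1}^{(1,1)}$. Its potential is defined over $\QQ$, and its central connection matrix is given by Gamma values, in the sense of Propositions~\ref{rational} and~\ref{gamma}.
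\item Let $g=1$. Every complete Frobenius manifold for $\D$ with diagonalizable grading operator is, on the universal covering of its tame locus, isomorphic to $M$ with the metric $\eta$ replaced by $\eta/(c\tau+d)^2$ for some constants $c,d$.
\end{enumerate}
\end{thm}

Part (1) makes no assumption on the exponents, the dimension or the choice of a primitive form. So for $g\ge2$ no covering of the Hurwitz space carries a Frobenius structure for $\D$ with the critical values as canonical coordinates. Part (3) says that in genus one the Frobenius structure can be recovered from the category.

The theorem applies to the Auslander orders on the rings $R(r_1,\dots,r_n;k_1,\dots,k_n)$ of stacky projective lines. By Lekili--Polishchuk \cite[Theorem~A]{LP}, their derived categories are of the form $\D$ with $g=1+\frac12\sum(r_i-\gcd(k_i+1,r_i))$. The line field is constant in a planar projection, hence orientable. Thus a complete Frobenius manifold exists exactly when all nodes are balanced, that is, $k_i\equiv-1 \bmod r_i$.

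The Frobenius structure in (2) is one of Dubrovin's, and Milanov \cite{Mi} showed that it comes from a primitive form. Its description as an orbit space was known for one pole by Bertola \cite{Be} (see also \cite{RS}), and for two poles, one of them simple, by Almeida \cite{Al}. For genus zero see \cite{DZ,PS} and the references in \cite{PS}. Rejeb \cite{Re} computed the potential in genus one. Shramchenko \cite{Sh} solved the Riemann--Hilbert problem for Hurwitz spaces and computed Stokes matrices in the case of simple poles. The comparison of fibers of the Lyashko--Looijenga map with full exceptional collections follows in all genera from Chang--Haiden--Schroll \cite{CHS}. The contributions of this paper are the orbit space description for all pole orders, the non-existence in (1), and the uniqueness in (3). In rank three, (3) is related to the classification of Painlev\'e VI solutions omitting the singular values \cite{EGH}. We do not treat non-orientable line fields.

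The paper is organized as follows. Section~\ref{sec:pre} collects facts on theta functions and Stokes matrices. Section~\ref{sec:cat} describes the Euler form of $\D$ and shows that the braid group produces an arithmetic subgroup of $\Sp(2g;\RR)$. Section~\ref{sec:frob} gives the two constructions of the Frobenius structure for $g\le1$ and identifies them. Section~\ref{sec:gamma} computes the monodromy data.

Section~\ref{sec:rigid} proves the non-existence and the uniqueness. The Frobenius structures with a given Stokes matrix are parametrized by points of a projective variety, and the complete ones form a closed subset stable under the arithmetic group. If this subset is non-empty, it therefore contains a real flag manifold of $\Sp(2g;\RR)$. A Liouville type argument then shows that this flag manifold embeds into $\CC$, which forces $g=1$.

\section{Preliminaries}\label{sec:pre}
\subsection{Theta function}
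Put $\e[z]:=e^{2\pi\ii z}$, $w:=2\pi\ii z$ and $t:=2\pi\ii\tau$ for $\tau\in\HH$. The odd theta function
\begin{equation}\label{triple}
\vartheta(z)=\ii\,\e[\tfrac\tau8]\big(\e[\tfrac z2]-\e[-\tfrac z2]\big)\prod_{n\ge1}(1-\e[n\tau])(1-\e[n\tau+z])(1-\e[n\tau-z])
\end{equation}
satisfies $\p_t\vartheta=\frac12\p_w^2\vartheta$ and
\begin{equation}\label{quasi}
\vartheta(z+a+c\tau)=(-1)^{a+c}\,\e[-\tfrac12c^2\tau-cz]\,\vartheta(z),\qquad a,c\in\ZZ.
\end{equation}
Set $h:=\p_w\log\vartheta$, so that $h(z+1)=h(z)$ and $h(z+\tau)=h(z)-1$. The Laurent coefficients of $h$ in $w$ lie in the ring $\QQ[E_2,E_4,E_6]$ of Eisenstein series, which is stable under $\p_t$.

\subsection{Stokes matrices and completeness}
The following facts can be found in \cite[Lecture~3]{Du1} and \cite[Lecture~4]{Du2}. Let $(M,\circ,\eta,e,E)$ be a connected Frobenius manifold of rank $\mu$ and dimension $d_M$. A point is \emph{tame} if $E\circ$ has distinct eigenvalues $u_1,\dots,u_\mu$ there. Near a tame point these are coordinates, the $\p_i:=\p/\p u_i$ are idempotents, and $\eta=\sum\psi_i^2du_i^2$ with $\psi_i\neq0$. The matrix $\beta$ with entries $\beta_{ij}:=\p_j\psi_i/\psi_j$ and $\beta_{ii}:=0$ is symmetric. Let $D_i$ be the diagonal matrix units, and put $U:=\sum u_iD_i$, $V_i:=[\beta,D_i]$ and $V:=[\beta,U]$. Then $V$ is the grading operator, and
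\begin{equation}\label{DE}
\p_k\beta_{ij}=\beta_{ik}\beta_{kj}\quad(i,j,k\text{ distinct}),\qquad \p_i\psi=V_i\psi,\qquad V\psi=-\tfrac{d_M}2\psi .
\end{equation}
The first structure connection is the system
\begin{equation}\label{system}
\p_i\by=(-sD_i+V_i)\by,\qquad s\p_s\by=(-sU+V)\by ,
\end{equation}
whose compatibility implies the first equation in \eqref{DE}.

Suppose that $\Im u_1>\dots>\Im u_\mu$. There is a unique fundamental matrix $Y=(\by_1,\dots,\by_\mu)$ with $Ye^{sU}\to1$ as $s\to\infty$ in a sector $|\arg s|<\frac\pi2+\epsilon$. We call it the \emph{Stokes basis}. The \emph{Stokes matrix}
\[
S:=Y(e^{\pi\ii}s)^TY(s)
\]
is constant and upper unitriangular, and the monodromy of $Y$ around $s=0$ is $\M:=S^{-1}S^T$. Across a wall $\Im u_i=\Im u_{i+1}$, the Stokes basis changes by the mutation
\begin{equation}\label{mut}
(\by_i,\by_{i+1})\mapsto(\by_{i+1}-S_{i,i+1}\by_i,\ \by_i)
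\end{equation}
or by its inverse. Changing the sign of $\psi_i$ changes the signs of the $i$-th row and column of $S$.

\begin{defn}
$M$ is \emph{complete} if the Lyashko--Looijenga map $\{u_1,\dots,u_\mu\}$ is a covering map from the tame locus onto the configuration space ${\rm Conf}(\CC,\mu)$.
\end{defn}

Let $\U$ be the universal covering of ${\rm Conf}(\CC,\mu)$. If $M$ is complete, the $\psi_i$ are nowhere vanishing holomorphic functions on $\U$.

\begin{lem}\label{conformal}
Let $\mu\ge3$. Suppose that $\psi$ and $\psi'=\lambda\psi$ have nowhere vanishing components, and that the associated matrices $\beta,\beta'$ are symmetric and satisfy the first equation in \eqref{DE}. Write $\sum\psi_i^2du_i=d\theta$. Then there is a function $\kappa$ with
\[
d\log\lambda=\kappa\,d\theta,\qquad\beta'_{ij}=\beta_{ij}+\kappa\psi_i\psi_j,\qquad d\kappa=\kappa^2d\theta .
\]
Moreover, $1/\lambda$ is an affine function of $\theta$.
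\end{lem}
\begin{proof}
We have $\beta'_{ij}=\beta_{ij}+(\p_j\log\lambda)\psi_i/\psi_j$. By symmetry, $\kappa:=\psi_j^{-2}\p_j\log\lambda$ does not depend on $j$. Substituting $\beta'$ into \eqref{DE} gives $\p_k\kappa=\kappa^2\psi_k^2$. Hence $\kappa/\lambda$ is constant, and $d(1/\lambda)=-(\kappa/\lambda)d\theta$.
\end{proof}

\section{Marked bordered surfaces and exceptional collections}\label{sec:cat}
\subsection{Euler form}
Put $\mu:=2g-2+m+b$, and fix $\bu^0\in\U$ with $\Im u^0_1>\dots>\Im u^0_\mu$.

By \cite[Theorem~1.3]{CHS}, full exceptional collections in $\D$, up to translations, correspond bijectively to classes of simple branched coverings of a disk by $\Sf$ together with a distinguished system of paths. The objects are the lifts of the paths through the ramification points, and the correspondence respects the braid group actions.

Thus a full exceptional collection gives a meromorphic function $F$ on a compact Riemann surface $C$ of genus $g$. It has poles of orders $n_1,\dots,n_b$ and simple critical points $q_i$ with $F(q_i)=u_i^0$. The $i$-th object is the thimble $\gamma_i$ through $q_i$ over the ray $u_i^0+\RR_{\ge0}$. Since $\ell$ is orientable, the grading of an arc orients it, and
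\[
K:=K_0(\D)=H_1(\Sf,\p\Sf\setminus\MM;\ZZ)=\textstyle\bigoplus_i\ZZ\gamma_i .
\]
Let $\p:K\to H_0(\p\Sf\setminus\MM;\ZZ)=\ZZ^m$ be the boundary map, and $(\,,)$ the standard inner product on $\ZZ^m$. Let $\chi$ be the Euler form, and put $I:=\chi+\chi^T$ and $H:=K\otimes\CC$.

\begin{lem}\label{euler}
\begin{enumerate}
\item $\chi(\gamma_i,\gamma_j)=(\p\gamma_i,\p\gamma_j)$ for $i<j$. Hence $I=(\p\,\cdot,\p\,\cdot)$ is positive semi-definite, with radical $R=H_1(\Sf;\CC)$.
\item On $R$, the form $\chi$ is the intersection form up to sign. Its radical $R_0$ has dimension $b-1$.
\item The Euler matrix is indecomposable: the graph with an edge $ij$ whenever $\chi(\gamma_i,\gamma_j)\ne0$ is connected.
\end{enumerate}
\end{lem}
\begin{proof}
For $i<j$, a basis of morphisms from the $i$-th object to the $j$-th is given by one boundary path for each component of $\p\Sf\setminus\MM$ on which both arcs end \cite{HKK,CHS}. Its degree is even exactly when the two arcs both enter or both leave the boundary there. This proves (1).

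Up to an overall sign, the same numbers are the intersection numbers of $\gamma_j$ with the arc obtained by pushing the ends of $\gamma_i$ along the boundary up to the marked points. This also holds for $i\ge j$, and (2) follows.

The two ends of each $\gamma_i$ lie on different components of $\p\Sf\setminus\MM$. So $(\p\gamma_i,\p\gamma_j)\neq0$ whenever the two arcs end on a common component. Since $\Sf$ is connected, (3) follows.
\end{proof}

\subsection{Braid group action}
Assume $g\ge1$ in this subsection.

\begin{lem}\label{normal}
After mutations and translations, $\p\gamma_1=\dots=\p\gamma_{2g+1}$.
\end{lem}
\begin{proof}
The transpositions of the two ends of the $\gamma_i$ generate $\mathfrak S_m$, and their product has $b$ cycles. Mutations act on them by Hurwitz moves. These moves are transitive on the generating sequences of transpositions of a given length and product \cite{Kl}. The product has a generating factorization of length $m+b-2\ge1$. Placing $2g$ further copies of its first factor in front gives a sequence of length $\mu$ of the required form.
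\end{proof}

Fix such a collection and let $S$ be its Euler matrix. Put $\delta_i:=\gamma_{i+1}-\gamma_i\in R$ for $1\le i\le2g$. Then $\chi(\delta_i,\gamma_k)$ is $-1$ for $k=i,i+1$, and $0$ otherwise. So $\chi$ is unimodular and skew on the lattice $H'_\ZZ$ spanned by the $\delta_i$, and $R=H'\oplus R_0$, where $H':=H'_\ZZ\otimes\CC$. We let $\Sp(H')$ act on $H$, trivially on the orthogonal complement of $H'$. This action preserves $\chi$.

The pure braid group acts on $\U$ by deck transformations. The wall crossings on a path from $\bu^0$ to $\sigma\bu^0$ mutate $(\gamma_i)$ into a basis $(\rho(\sigma)\gamma_i)$. Let $\Pi$ be the group of those $\sigma$ for which this basis again has Gram matrix $S$. It has finite index, because the entries of all these Gram matrices are bounded by $2$. The map $\rho:\Pi\to{\rm Aut}(K,\chi)$ is a homomorphism. Put $\Gamma:=\rho(\Pi)$ and $\Gamma':=\Gamma\cap\Sp(H'_\ZZ)$. Let $\Gamma_0\subset\Gamma$ be the normal subgroup acting trivially on $H/R$ and on $R/R_0$.

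\begin{prop}\label{arith}
$\Gamma'$ has finite index in $\Sp(H'_\ZZ)$, $\Gamma_0$ is unipotent, and $\Gamma'\ltimes\Gamma_0$ has finite index in $\Gamma$.
\end{prop}
\begin{proof}
The transvection $T_i(\gamma):=\gamma+\chi(\delta_i,\gamma)\delta_i$ sends $(\gamma_i,\gamma_{i+1})$ to $(2\gamma_i-\gamma_{i+1},\gamma_i)$ and fixes the other $\gamma_k$. Up to signs, this is the mutation \eqref{mut}. So a braid $\sigma\in B_{2g+1}$ mutates $(\gamma_k)$ into $(\pm T_\sigma\gamma_k)$, where $T_\sigma$ is the corresponding word in the $T_i$. If $\sigma\in\Pi$, these signs preserve $S$, so they are all equal by Lemma~\ref{euler}(3). By A'Campo \cite{AC}, the $T_i$ generate a subgroup of finite index in $\Sp(H'_\ZZ)$. This proves the first claim.

Since $I$ is definite on $K/(K\cap R)$, the group $\Gamma$ acts on $H/R$ through a finite group. The form $\chi$ embeds $R_0$ into $(H/R)^*$, so an isometry which is trivial on $H/R$ is trivial on $R_0$. The other two claims follow.
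\end{proof}

Put $\Pi_1:=\rho^{-1}(\Gamma'\Gamma_0)$, and let $\bar\rho:\Pi_1\to\Gamma'$ be the composition of $\rho$ with the projection.

\section{Frobenius structure}\label{sec:frob}
We take $g=1$ until Section~\ref{sec:zero}, so that $\mu=m+b$. Let $\mathfrak p:=\{p\in\CC^b\mid\sum n_jp_j=0\}$. Let $M$ be the connected manifold of triples $(F,p,\tau)$, where $\tau\in\HH$, the coordinates of $p\in\mathfrak p$ are distinct modulo $\ZZ+\ZZ\tau$, and $F$ is an elliptic function with a pole of order exactly $n_j$ at each $p_j$ and no other pole. Put $\omega:=dw$, $w_j:=2\pi\ii p_j$ and $F_w:=\p_wF$.

\subsection{Kodaira--Spencer map and flat coordinates}
For a tangent vector $X$, let $XF$ denote the derivative of $F$ at fixed $z$. The function $v:=XF/F_w$ is holomorphic at each $p_j$ and satisfies
\begin{equation}\label{v}
v(z+1)=v(z),\qquad v(z+\tau)=v(z)-X(t),\qquad v(p_j)=-X(w_j).
\end{equation}
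If $v$ has no poles, it is constant. Then $\sum n_jw_j=0$ forces $v=0$, and hence $X=0$. So $X\mapsto[XF]$ is an isomorphism onto the $\mu$-dimensional Jacobian ring of $F$. It defines a product $\circ$, a unit $e$ with $eF=1$, an Euler vector field $E$ with $EF=F$, and a non-degenerate pairing $\eta$ by
\begin{equation}\label{three}
\eta(X_1\circ X_2,X_3)=\sum_{F_w=0}\res\frac{X_1F\cdot X_2F\cdot X_3F}{F_w}\,dw .
\end{equation}
At a tame point, the $u_i=F(q_i)$ are the critical values and $\psi_i^2=1/F_{ww}(q_i)$.

Expand $w=w_j+\sum_{k\ge1}t_{j,k}F^{-k/n_j}$ near $p_j$. Write
\begin{equation}\label{F}
F=t_0+\sum_{j=1}^b\sum_{k=1}^{n_j}c_{j,k}\frac{(-\p_w)^{k-1}}{(k-1)!}h(z-p_j).
\end{equation}
Computing residues shows that $c_{j,k}$ is $n_j/k$ times the coefficient of $\zeta^{n_j}$ in $(\sum_lt_{j,l}\zeta^l)^k$. In particular $c_{j,n_j}=t_{j,1}^{n_j}$ and $\sum_jn_jt_{j,n_j}=0$. The function $t_0$ differs from $\int_{z_0}^{z_0+1}Fdz$ by an integral combination of the $c_{j,1}=n_jt_{j,n_j}$.

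\begin{prop}[{\cite[Theorem~5.1 and Appendix~I]{Du1}, see also \cite{Sh,Mi}}]\label{dubrovin}
The tuple $(\circ,\eta,e,E)$ is a Frobenius structure of dimension one. The functions $t$, $w_j$, $t_0$ and $t_{j,k}$ with $1\le k\le n_j$, subject to the two linear relations above, are flat coordinates. For each $\gamma\in K$, the vector $\by(\gamma)$ with components
\begin{equation}\label{osc}
-\frac1{\sqrt{2\pi s}\,\psi_i}\,\p_i\int_\gamma e^{-sF}\omega
\end{equation}
solves \eqref{system}.
\end{prop}

The cited statements concern the tame locus, and the Frobenius structure extends to $M$ by continuity. The coordinates have degrees $0,0,1$ and $k/n_j$ respectively. So $V$ is diagonalizable, with eigenvalues $\pm\frac12$, each of multiplicity $b$, and $\frac k{n_j}-\frac12$ for $0<k<n_j$.

By the Riemann existence theorem, every motion of distinct critical values lifts uniquely to a deformation of the covering, and the marking $(p,\tau)$ follows it. Hence \emph{$M$ is complete}.

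\begin{lem}\label{rauch}
Let $l=\sum c_jw_j$ with $\sum c_j=0$. Then
\[
\p_it=\psi_i^2,\qquad \p_il=\psi_i^2\sum_jc_jh(q_i-p_j).
\]
\end{lem}
\begin{proof}
Take $X=\p_i$ in \eqref{v}. Then $v\,dw$ has a single pole, at $q_i$, with residue $\psi_i^2$. For an elliptic function $f$, the sum of the residues of $fv\,dw$ in a period parallelogram is $\p_it$ times the mean value of $f$ on the bottom side. Take first $f=1$, and then $f=\sum c_jh(z-p_j)$. If all $p_j$ lie in the parallelogram, the second mean value is $\frac12\sum c_j=0$ by \eqref{triple}. The general case follows by analytic continuation.
\end{proof}

\begin{prop}\label{rational}
The third derivatives of the Frobenius potential in the flat coordinates lie in the $\QQ$-algebra $\mathcal R$ generated by $t_0$, $t_{j,k}$, $t_{j,1}^{-1}$, $E_2,E_4,E_6$ and $(\p_w^kh)(p_i-p_j)$ for $k\ge0$, $i\ne j$.
\end{prop}
\begin{proof}
By the heat equation, $\mathcal R$ is stable under each flat coordinate vector field $X$. Replace $XF$ by $XF-X(t)h(z-p_1)F_w$. This does not change \eqref{three}, and by \eqref{v} the new function is elliptic, with poles only at the $p_j$. So \eqref{three} becomes minus a sum of residues at the $p_j$. By \eqref{F}, all Laurent coefficients involved lie in $\mathcal R$, and the leading coefficient of $F_w$ is a unit of $\mathcal R$.
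\end{proof}

\subsection{Elliptic Weyl group}
Let $\mathfrak h:=\{x\in\CC^m\mid\sum x_i=0\}$, and let $\widetilde\EE:=\CC\times\mathfrak h\times\mathfrak p\times\HH$ with coordinates $(\phi,x,p,\tau)$. Equip it with the constant metric
\begin{equation}\label{metric}
\I:=(2\pi\ii)^2\Big(2\,d\phi\,d\tau-\sum_idx_i^2+\sum_jn_j\,dp_j^2\Big).
\end{equation}
Think of the $x_i$ as the zeros of $F$. A class $\gamma\in K$ with $I(\gamma,\gamma)=2$ is then a path between two zeros, and its period $\int_\gamma dz$ has the form
\[
\alpha=x_i-x_k-a-c\tau,\qquad i\ne k,\quad a,c\in\ZZ .
\]
The orthogonal reflection in the hyperplane $\alpha=0$ is
\[
r_{a,c}^{ik}:(\phi,x,p,\tau)\mapsto\big(\phi-c\alpha,\ x-\alpha(\epsilon_i-\epsilon_k),\ p,\ \tau\big),
\]
where $\epsilon_i$ is the standard basis of $\CC^m$. Let $\widetilde W$ be the group generated by these reflections. It is the hyperbolic extension of the elliptic Weyl group of type $A_{m-1}^{(1,1)}$, acting trivially on $\mathfrak p$.

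By \eqref{quasi}, the function
\[
\Theta(z):=\e[\phi]\prod_{i=1}^m\vartheta(z-x_i)
\]
is $\widetilde W$-invariant. It lies in the $m$-dimensional space of entire functions with the automorphy factors of $\vartheta^m$. Choose a basis $\theta_1,\dots,\theta_m$ of this space depending holomorphically on $\tau$, and define invariants $y_a(\phi,x,\tau)$ by $\Theta=\sum y_a\theta_a$. The following is the type $A$ case of the Chevalley type theorem of \cite{Lo,Sa2}.

\begin{prop}\label{chevalley}
The map $(y,p,\tau)$ induces an isomorphism $\widetilde\EE/\widetilde W\cong(\CC^m\setminus0)\times\mathfrak p\times\HH$. The holomorphic invariants which are homogeneous in $\e[\phi]$ generate the polynomial algebra in $y_1,\dots,y_m$ over $\mathcal O(\mathfrak p\times\HH)$.
\end{prop}
\begin{proof}
A non-zero function in the span of the $\theta_a$ has $m$ zeros modulo $\ZZ+\ZZ\tau$, and their sum lies in this lattice. So it has the form $\Theta$. Here $x$ is unique up to $\mathfrak S_m\ltimes(Q+\tau Q)$, with $Q:=\mathfrak h\cap\ZZ^m$, and then $\phi$ is unique modulo $\ZZ$. The group $\widetilde W$ surjects onto $\mathfrak S_m\ltimes(Q+\tau Q)$, and it contains $r^{12}_{0,0}r^{12}_{1,0}r^{12}_{1,1}r^{12}_{0,1}$, which is the translation $\phi\mapsto\phi+1$. So the action is properly discontinuous, and the fibers of the map are the orbits. This gives the isomorphism. The second claim follows from Hartogs' theorem.
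\end{proof}

\subsection{Invariant theory and the isomorphism of Frobenius structures}
Let $\iota(p)\in\mathfrak h$ be the point in which each $p_j$ is repeated $n_j$ times. Thus $\iota(\mathfrak p)$ is the fixed subspace of a permutation of cycle type $(n_1,\dots,n_b)$, which is the cycle type of the product of the reflections in $\p\gamma_1,\dots,\p\gamma_\mu$. Define
\[
e_W:=\sum_{a=1}^my_a(0,\iota(p),\tau)\frac\p{\p y_a},\qquad E_W:=\frac1{2\pi\ii}\frac\p{\p\phi}=\sum_{a=1}^m y_a\frac\p{\p y_a}.
\]
Let $\widetilde\EE^o\subset\widetilde\EE$ be the open set where the $p_j$ are distinct from each other and from all $x_i$, modulo $\ZZ+\ZZ\tau$.

\begin{thm}\label{orbit}
There is a unique Frobenius structure on $\widetilde\EE^o/\widetilde W$ with unit $e_W$, Euler vector field $E_W$ and intersection form $\I^*$, the dual of \eqref{metric}. Its metric is dual to ${\rm Lie}_{e_W}\I^*$. The formula
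\[
F(z)=\e[\phi]\,\frac{\prod_i\vartheta(z-x_i)}{\prod_j\vartheta(z-p_j)^{n_j}}
\]
defines an isomorphism of Frobenius manifolds $\widetilde\EE^o/\widetilde W\cong M$.
\end{thm}
\begin{proof}
By Proposition~\ref{chevalley}, the formula gives an isomorphism of complex manifolds. The field $e_W$ adds the denominator to the numerator, so $e_WF=1$. Clearly $E_WF=F$.

We compute the intersection form of $M$ on tangent vectors. Put $f:=\log F$, and write a dot for the derivative along $X$ and a prime for $\p/\p z$. The value of the form on $(X,X)$ is
\[
\sum_i\frac{\psi_i^2\dot u_i^2}{u_i}=(2\pi\ii)^2\sum_i\res_{z=q_i}\frac{\dot f^2}{f'}\,dz .
\]
By analytic continuation, we may assume that all $x_i$ and $p_j$ are distinct and lie inside a period parallelogram with bottom side $[z_0,z_0+1]$. The residues of $\dot f^2dz/f'$ at $x_i$ and $p_j$ are $\dot x_i^2$ and $-n_j\dot p_j^2$. Since $\dot f(z+\tau)=\dot f(z)-\dot\tau f'(z)$, the sum of all its residues is
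\[
\frac1{2\pi\ii}\int_{z_0}^{z_0+1}\big(2\dot\tau\dot f-\dot\tau^2f'\big)dz .
\]
By \eqref{triple}, on the bottom side $\log\vartheta(z-x)$ is the sum of a function of $\tau$, the term $\pi\ii(z-x)$, and a Fourier series without constant term. As $\sum x_i=\sum n_jp_j=0$, the function $f$ is periodic there, with mean value $2\pi\ii\phi$ up to a constant. So the sum of all residues is $2\dot\tau\dot\phi$, and the intersection form is \eqref{metric}. This proves existence and the isomorphism.

Conversely, the data $(\I^*,e,E)$ determine $\eta^*={\rm Lie}_e\I^*$, and hence the operator $E\circ=\I^*\eta$. On the dense tame locus, the vectors $(E\circ)^ke$ span the tangent space. So the product is determined too.
\end{proof}

\begin{rem}
For $b=1$ and $m=2$, the hyperplanes $x_1-x_2\in2\ZZ+2\ZZ\tau$ miss $\widetilde\EE^o$. The remaining reflections generate the subgroup of index two used in \cite{NST}. The Frobenius manifold of \cite{NST} is the corresponding double covering of $M$.
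\end{rem}

\subsection{Genus zero}\label{sec:zero}
For $g=0$ and $b=1$, take the polynomials $F=\prod(z-x_i)$ with $x\in\mathfrak h$, and $\omega=dz$. This gives the Frobenius manifold $\mathfrak h/\mathfrak S_m$ of \cite{Sa1,Du1}. For $g=0$ and $b\ge2$, take
\[
F=\e[\phi]\,\frac{\prod_i(\zeta-\e[x_i])}{\zeta^{n_2}\prod_{j\ge3}(\zeta-\e[p_j])^{n_j}},\qquad\omega=\frac{d\zeta}\zeta,\qquad x\in\mathfrak h .
\]
The parameter space is an open subset of the quotient of $\CC\times\mathfrak h\times\CC^{b-2}$ by the affine Weyl group of type $A_{m-1}$ and by $\phi\mapsto\phi+1$. The residue computation above, now with residues at $\zeta=0,\infty$ in place of the boundary integral, gives the intersection form
\[
(2\pi\ii)^2\Big(\frac{d\phi^2}{n_1}+\frac{(d\phi-\sum_{j\ge3}n_jdp_j)^2}{n_2}-\sum_idx_i^2+\sum_{j\ge3}n_jdp_j^2\Big).
\]
In both cases $\omega$ is one of the primary differentials of \cite[Theorem~5.1]{Du1}, and it has no zeros away from the poles of $F$. So we again obtain a complete Frobenius manifold, and \eqref{osc} solves \eqref{system}.

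\section{Gamma integral structure}\label{sec:gamma}

\begin{prop}\label{stokes}
Let $g\le1$. The Euler matrix of any full exceptional collection in $\D$ is the Stokes matrix of the Frobenius manifold of Section~\ref{sec:frob} at the corresponding function $F$.
\end{prop}
\begin{proof}
Choose the sign of $\psi_i$ according to the orientation of $\gamma_i$. Watson's lemma gives $\int_{\gamma_i}e^{-sF}\omega\sim\sqrt{2\pi/s}\,\psi_ie^{-su_i}$ in a sector $|\arg s|<\frac\pi2+\epsilon$, and this may be differentiated in $\bu$. Hence $(\by(\gamma_i))$ is the Stokes basis. The same argument applies on both sides of every wall.

When the ray from $u_{i+1}$ crosses $u_i$, the Picard--Lefschetz formula replaces $\gamma_{i+1}$ by $\gamma_{i+1}-(\p\gamma_i,\p\gamma_{i+1})\gamma_i$. Comparing with \eqref{mut} gives $S_{i,i+1}=(\p\gamma_i,\p\gamma_{i+1})$. Any two thimbles can be made adjacent by mutations which change neither of them. Thus $S_{ij}=(\p\gamma_i,\p\gamma_j)$ for $i<j$, and Lemma~\ref{euler}(1) applies.
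\end{proof}

Let $g=1$. Label the $n_j$ directions at $p_j$ along which $F\to+\infty$ by $a\in\ZZ/n_j$, so that $F^{-1/n_j}\in\e[a/n_j]\RR_{>0}$ on the $a$-th one. Let $(\p\gamma)_{j,a}$ be the corresponding coordinates of $\p\gamma$, and put
\[
{\rm ch}_{j,k}(\gamma):=\sum_a(\p\gamma)_{j,a}\,\e[ka/n_j].
\]
There is an integer ${\rm rk}(\gamma)$ such that $\int_\gamma\omega\equiv{\rm rk}(\gamma)t+\sum_j{\rm ch}_{j,0}(\gamma)w_j$ modulo $2\pi\ii\ZZ$. The group $K_1:=\ker\p\cap\ker{\rm rk}$ is spanned by the cycle $[z_0,z_0+1]$ and the loops around the poles. For $\gamma\in K_1$, the number $\deg(\gamma):=\int_\gamma Fdz$ is an integral combination of $t_0$ and the $n_jt_{j,n_j}$.

\begin{prop}\label{gamma}
As $s\to+0$,
\[
\int_\gamma e^{-sF}\omega=\int_\gamma\omega+\sum_{j=1}^b\sum_{k=1}^{n_j-1}\Gamma\Big(1-\frac k{n_j}\Big){\rm ch}_{j,k}(\gamma)\,t_{j,k}\,s^{k/n_j}+O(s\log s).
\]
For $\gamma\in K_1$, the integral equals $\int_\gamma\omega-2\pi\ii\deg(\gamma)s+O(s^2)$.
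\end{prop}
\begin{proof}
The compact part of $\gamma$ contributes $O(s)$ to $\int_\gamma(e^{-sF}-1)\omega$. On the end $(j,a)$ we have $\omega=\sum_kt_{j,k}\e[ka/n_j]\,d(|F|^{-k/n_j})$. For $0<\nu<1$,
\[
\int_r^\infty(e^{-sx}-1)\,d(x^{-\nu})=\Gamma(1-\nu)s^\nu+O(s).
\]
The terms with $k\ge n_j$ together contribute $O(s\log s)$. For closed $\gamma$, expand the exponential.
\end{proof}

The estimates are locally uniform on $M$ and can be substituted into \eqref{osc}. In the frame of the gradients of the flat coordinates, they show that the rows of the central connection matrix are $-(2\pi)^{-1/2}$ times the coefficients of these coordinates in Proposition~\ref{gamma}. The rows of degree one are obtained on $K_1$ only, and their extension to $K$ depends on the normalization of the fundamental solution at $s=0$. The factors $\Gamma(1-k/n_j){\rm ch}_{j,k}$ have the form of the twisted sectors in Iritani's integral structure \cite{Ir}. For the nodal quiver they give the factor $\Gamma(\frac12)$ of \cite{NST}.

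This proves Theorem~\ref{main}(2) and the existence part of (1).

\section{Rigidity of complete Frobenius structures}\label{sec:rigid}
Let $g\ge1$, so that $\mu\ge3$, and suppose that a complete Frobenius manifold for $\D$ is given. Pull it back to $\U$. After moving the base point and changing signs, we may assume that its Stokes matrix at $\bu^0$ is the matrix $S$ of the collection in Lemma~\ref{normal}. Let $Y(s,\bu)$ be the continuation to $\U$ of the Stokes basis at $\bu^0$, with rows $\xi_1,\dots,\xi_\mu$. We identify $H$ with $\CC^\mu$. Note that $R=\ker(\M+1)$.

\subsection{Frobenius structures with a given Stokes matrix}
We use the standard description of the Birkhoff problem by lattices, for which see \cite{Sab}. Let $\K:=\CC\{s\}[s^{-1}]$, and write $\M=\e[J]$ with $J$ a polynomial in $\M$. Consider the spaces of row vectors
\begin{gather*}
\cH:=\K^\mu Y=\K^\mu s^J,\qquad\cH_N:=s^N\CC\{s\}^\mu s^J,\\
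L:=\CC\{s\}^\mu Y,\qquad T_\bu:=s^{-1}\CC[s^{-1}]^\mu Y(s,\bu).
\end{gather*}
Then $\cH=L\oplus T_\bu$. By \eqref{DE} and \eqref{system}, the following do not depend on $\bu$:
\begin{itemize}
\item the lattice $L$;
\item the sublattice $L':=\{vY\in L\mid v(0)\psi=0\}$;
\item the pairing $\langle vY,v'Y\rangle:=v(s)v'(-s)^T$.
\end{itemize}
Indeed, the pairing is $\langle\xi,\xi'\rangle=\xi(s)S^{-1}\xi'(e^{\pi\ii}s)^T$. An isometry $\sg$ of $(H,\chi)$ commutes with $\M$ and acts on $\cH$ by $\xi\mapsto\xi\sg^{-1}$. It preserves the pairing and each $\cH_N$, and commutes with $s$ and $s\p_s$.

Fix $N$ with $\cH_N\subset L'\subset L\subset\cH_{-N}$. Let $\X$ be the set of pairs $\sx=(L_\sx,L'_\sx)$ of $s\p_s$-stable subspaces with $\cH_N\subset L'_\sx\subset L_\sx\subset\cH_{-N}$ such that
\[
\dim L_\sx/\cH_N=\dim L/\cH_N,\quad\dim L_\sx/L'_\sx=1,\quad sL_\sx\subset L'_\sx,\quad\langle L_\sx,L_\sx\rangle\subset\CC\{s\}.
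\]
This is a projective variety on which the isometries act algebraically. It contains $\sx^0:=(L,L')$. Let $\Delta_0(\bu,\sx)$ and $\Delta_i(\bu,\sx)$, for $1\le i\le\mu$, be the determinants of the natural maps from
\[
L_\sx/\cH_N\qquad\text{and}\qquad L'_\sx/\cH_N\oplus\CC\xi_i(\bu)
\]
to $\cH/(T_\bu+\cH_N)\cong L/\cH_N$. They are holomorphic in $\bu$, and linear in the Pl\"ucker vectors of $L_\sx/\cH_N$ and $L'_\sx/\cH_N$ respectively. Call $\sx$ \emph{complete} if none of $\Delta_0,\dots,\Delta_\mu$ has a zero on $\U$. The point $\sx^0$ is complete.

\begin{lem}\label{birkhoff}
On the set where $\Delta_0(\cdot,\sx)\neq0$, there is a solution $Y_\sx$ of a system \eqref{system} with a symmetric matrix $\beta_\sx$, whose rows form an orthonormal basis of $L_\sx$. Near $\bu^0$ it is the Stokes basis, and its Stokes matrix is $S$. The vector $\psi_\sx:=(\Delta_i/\Delta_0)_i$ satisfies \eqref{DE} for some constant $d_M$, and $L'_\sx=\{vY_\sx\in L_\sx\mid v(0)\psi_\sx=0\}$.
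\end{lem}
\begin{proof}
The condition $\Delta_0\ne0$ means that $\cH=L_\sx\oplus T_\bu$. Let the $i$-th row of $Y_\sx$ be the unique element of $L_\sx\cap(\xi_i+T_\bu)$. These rows span $L_\sx\cap sT_\bu$, which is a complement of $sL_\sx$ in $L_\sx$. So they generate $L_\sx$.

We have $Y_\sx=PY$ with $P=1+P_1s^{-1}+\cdots$ a polynomial in $s^{-1}$. The Gram matrix $P(s)P(-s)^T$ is holomorphic at $s=0$, hence equal to $1$. In particular, $P_1$ is symmetric. The matrices $(\p_iY_\sx)Y_\sx^{-1}$ and $(s\p_sY_\sx)Y_\sx^{-1}$ are Laurent polynomials in $s$ which are holomorphic at $0$. Expanding them at $\infty$ gives \eqref{system}, with $\beta_\sx$ the off-diagonal part of $\beta-P_1$. As $P(\infty)=1$, the asymptotics and the Stokes matrix are unchanged.

By Cramer's rule, $\Delta_i/\Delta_0$ is the image of the $i$-th row of $Y_\sx$ in $L_\sx/L'_\sx\cong\CC$. The operator $s\p_s$ acts on this line by a scalar, and $s$ acts by zero. Projecting \eqref{system} to it gives the equations for $\psi_\sx$.
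\end{proof}

\begin{lem}\label{closed}
The set of complete points is closed in $\X$.
\end{lem}
\begin{proof}
By Hurwitz's theorem on limits of zero-free functions, it suffices to show that no $\Delta_i(\cdot,\sx)$ vanishes identically.

Suppose that $\Delta_0\equiv0$. On some open subset of $\U$, the spaces $L_\sx\cap T_\bu$ form a non-zero vector bundle of finite rank. Let $\xi=vY$ be a local section, with $v=v_1s^{-1}+\cdots$ a polynomial in $s^{-1}$. Since $\p_i\xi\in L_\sx$, the function $\langle\p_i\xi,\xi\rangle$ is holomorphic at $0$. By \eqref{system} it is a polynomial in $s^{-1}$ of the form $(v_1)_i^2s^{-1}+O(s^{-2})$. So $v_1=0$. Thus $L_\sx\cap T_\bu$ is stable under multiplication by $s$, which is impossible for a non-zero space of finite dimension.

Now let $\mathcal J$ be the set of $i$ with $\psi_{\sx,i}\equiv0$. It is a proper subset, since $L'_\sx\ne L_\sx$. For $i\in\mathcal J$ and $j\notin\mathcal J$, the equation $\p_j\psi_{\sx,i}=\beta_{\sx,ij}\psi_{\sx,j}$ gives $\beta_{\sx,ij}\equiv0$. So the system, and with it $S$, splits into two blocks. By Lemma~\ref{euler}(3), $\mathcal J$ is empty.
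\end{proof}

\begin{lem}\label{equiv}
For $\sigma\in\Pi$ and $0\le i\le\mu$, we have $\Delta_i(\sigma\bu,\rho(\sigma)\,\cdot\,)=c_i(\sigma,\bu)\Delta_i(\bu,\cdot\,)$ as linear forms, with $c_i(\sigma,\bu)\neq0$. In particular, $\Gamma$ preserves the set of complete points.
\end{lem}
\begin{proof}
For $\bu$ near $\bu^0$, the matrices $Y(s,\bu)$ and $Y(s,\sigma\bu)\rho(\sigma)$ are Stokes bases with the same $U$ and the same $S$. So
\[
P:=Y(s,\sigma\bu)\rho(\sigma)Y(s,\bu)^{-1}
\]
is single valued, meromorphic at $0$, and satisfies $P(-s)^TP(s)=1$. It tends to $1$ in a sector of opening greater than $\pi$, and by the last identity also in the opposite sector. Hence $P$ is a polynomial in $s^{-1}$ with $P(\infty)=1$. By analytic continuation this holds for all $\bu$. Therefore $\rho(\sigma)$ maps $T_\bu$ onto $T_{\sigma\bu}$, and maps $\xi_i(\bu)$ to $\xi_i(\sigma\bu)$ modulo $T_{\sigma\bu}$. The claim follows from the definition of the $\Delta_i$.
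\end{proof}

\subsection{A real flag manifold of complete structures}
Let $G:=\Sp(H'_\ZZ\otimes\RR)$. Embed $\X$ equivariantly into a projective space $\mathbb P(W)$ by the Pl\"ucker and Segre embeddings. Choose a hyperbolic element $a_0\in\SL(2;\ZZ)$ with positive eigenvalues, and put
\[
\sa:=(a_0^{k_1},\dots,a_0^{k_g})\in\SL(2;\ZZ)^g\subset\Sp(H'_\ZZ).
\]
For sufficiently divisible $k_1\gg\dots\gg k_g>0$, the element $\sa$ lies in $\Gamma'$, is regular in a split maximal torus of $G$, and takes distinct values on the weights of $W$. Let $B\subset G$ be the Borel subgroup containing this torus whose roots are greater than $1$ on $\sa$.

We use the following theorem of Mostow \cite[Lemma~8.5]{Mo}: every orbit of a lattice of $G$ on $G/B$ is dense.

\begin{prop}\label{limit}
The closure of $\Gamma\sx^0$ contains a point $\sy$ fixed by $B$ such that every point of $G\sy$ is complete and fixed by $\Gamma_0$.
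\end{prop}
\begin{proof}
If $\mathsf n$ is unipotent, then for every $\sx$ the sequence $\mathsf n^k\sx$ converges to a fixed point of $\mathsf n$. The group $\Gamma_0$ consists of unipotent integer matrices, so it has a finite subnormal series with cyclic quotients. Taking limits along this series gives a $\Gamma_0$-fixed point $[v]$ in the closure of $\Gamma\sx^0$. The set $\mathcal Z$ of complete $\Gamma_0$-fixed points is closed and $\Gamma'$-stable, by Lemmas~\ref{closed} and~\ref{equiv}, and it contains $[v]$.

Among the weights of the $G$-module generated by $v$, take the one which is largest on $\sa$. Since $\Gamma'$ is Zariski dense, some $\sg v$ with $\sg\in\Gamma'$ has a non-zero component of this weight. This component is a highest weight vector. So $\sy:=\lim_k\sa^k\sg[v]\in\mathcal Z$ is fixed by $B$. By Mostow's theorem, $\Gamma'\sy$ is dense in $G\sy$, and hence $G\sy\subset\mathcal Z$.
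\end{proof}

\subsection{A Liouville type lemma}

\begin{lem}\label{liouville}
Let $P,Q:\U\times G\to\CC^*$ be holomorphic in $\bu$ and polynomial of bounded degree in $\sg$. Suppose that $\varphi:=P/Q$ descends to $\U\times G/B$. Suppose also that, for all $\sigma$ in a subgroup $\Pi'$ of finite index in $\Pi_1$, the ratio $\varphi(\sigma\bu,\bar\rho(\sigma)\sg)/\varphi(\bu,\sg)$ does not depend on $\sg$. Then $\varphi$ does not depend on $\sg$.
\end{lem}
\begin{proof}
For $o,o'\in G/B$ put $\Phi(\bu;o,o'):=\varphi(\bu,o)/\varphi(\bu,o')$. This function is invariant under the diagonal action of $\Pi'$.

\emph{Step 1: the argument of $\Phi$ is bounded.} Every element of $G$ is a product of at most $4g$ transvections. So two points of $G$ are joined by at most $4g$ paths of the form $x\mapsto(1+x(T-1))\sg$, with $x\in[0,1]$ and $T$ a transvection. On such a path, $P$ and $Q$ are polynomials in $x$ of bounded degree without zeros. The argument of a polynomial of degree $n$ varies by at most $n\pi$ along a segment which avoids its zeros. Integrating $\p_x\log\varphi$ along the paths, we get a branch of $\log\Phi(\bu;o,o')$ which is holomorphic in $\bu$. Its imaginary part is bounded by a constant independent of $\bu,o,o'$.

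\emph{Step 2: the oscillation is constant.} As $G/B$ is compact, the function
\[
r(\bu):=\max_{o,o'}\log|\Phi(\bu;o,o')|
\]
is continuous and plurisubharmonic. It descends to the finite covering $\U/\Pi'$ of the configuration space. Let $\Sigma\subset\U/\Pi'$ be a connected curve on which one $u_k$ varies and the others are fixed. It is a finite covering of $\CC$ minus $\mu-1\ge2$ points, hence a hyperbolic Riemann surface of finite type.

By Step 1 and the Schwarz--Pick lemma for maps to a strip, the functions $\log|\Phi|$ are uniformly Lipschitz for the hyperbolic metric of $\Sigma$. Hence so is $r$. In a local coordinate $\zeta$ at a puncture, it follows that $r=O(\log\log|\zeta|^{-1})$. A subharmonic function with this growth extends across the puncture. So $r$ is constant on $\Sigma$. This holds for every $k$ and every such curve, so $r$ is constant on $\U$.

\emph{Step 3.} Choose $o,o'$ with $\log|\Phi(\bu^0;o,o')|=r$. By the maximum principle, this equality holds for all $\bu$. So $o$ maximizes $|\varphi(\bu,\cdot)|$ for every $\bu$. The set of points with this property is closed and stable under the lattice $\bar\rho(\Pi')$. By Mostow's theorem it is all of $G/B$. Therefore $|\Phi|\equiv1$.

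It follows that $\Phi$ does not depend on $\bu$, and so it is a $\bar\rho(\Pi')$-invariant function of $(o,o')$. Let $o_0$ be the base point of $G/B$. For $o$ in the dense open Bruhat cell we have $\sa^ko\to o_0$, and $\sa o_0=o_0$. Using the powers of $\sa$ which lie in $\bar\rho(\Pi')$, we get $\Phi(o,o_0)=\Phi(\sa^ko,o_0)\to1$. By continuity, $\Phi\equiv1$.
\end{proof}

\subsection{Non-existence in higher genus}

\begin{thm}\label{nonexist}
If $g\ge1$ and a complete Frobenius manifold for $\D$ exists, then $g=1$.
\end{thm}
\begin{proof}
Let $\mathbf p,\mathbf p'$ be the Pl\"ucker vectors of the point $\sy$ of Proposition~\ref{limit}. Each spans a $B$-stable line. The unipotent group $\Gamma_0$ fixes the points of $G\sy$, so it fixes the vectors $\sg\mathbf p$ and $\sg\mathbf p'$ themselves. By Lemma~\ref{equiv}, Lemma~\ref{liouville} applies to $P=\Delta_i(\bu,\sg\mathbf p')$ and $Q=\Delta_1(\bu,\sg\mathbf p')$. Hence the ratios of the components of $\psi_{\sg\sy}$ do not depend on $\sg$. In other words, $\psi_{\sg\sy}=\lambda_\sg\psi_\sy$ for a function $\lambda_\sg$. Lemma~\ref{conformal} gives
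\[
\beta_{\sg\sy,ij}=\beta_{\sy,ij}+\kappa_\sg\,\psi_{\sy,i}\psi_{\sy,j}.
\]
The number $\kappa_\sg(\bu^0)$ thus determines the system \eqref{system} at $\bu^0$, and with it the Stokes basis and $L_{\sg\sy}$. The line spanned by $\psi_\sy(\bu^0)$ then determines $L'_{\sg\sy}$. So $\sg\sy\mapsto\kappa_\sg(\bu^0)$ is a continuous injection of the manifold $G\sy$ into $\CC$, and $\dim_\RR G\sy\le2$.

We claim that $G$ does not fix $L_\sy$. Otherwise, the element $-1\in G$ splits $L_\sy$ into an orthogonal sum of two lattices. Since $\M=-1$ on $H'$, one of them is a $G$-stable lattice in $\K s^{1/2}\otimes H'^*$. As $G$ spans ${\rm End}(H')$, this lattice is $s^{k+1/2}\CC\{s\}\otimes H'^*$ for some $k\in\ZZ$. The values of the pairing on it generate $s^{2k+1}\CC\{s\}$. But the pairing on $L_\sy$ is unimodular by Lemma~\ref{birkhoff}, which is a contradiction.

So the stabilizer of $\sy$ is a proper parabolic subgroup of $\Sp(2g;\RR)$. Its codimension is at least $2g-1$. Hence $2g-1\le2$.
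\end{proof}

This completes the proof of Theorem~\ref{main}(1). Dubrovin's construction still gives Frobenius structures on dense open subsets of coverings of the Hurwitz spaces with $g\ge2$. The theorem shows that a Frobenius structure with these Stokes matrices must degenerate at some point with distinct critical values.

\subsection{Uniqueness in genus one}
Let $g=1$, so that $G=\SL(2;\RR)$. Pull back to $\U$ the structure $M$ of Section~\ref{sec:frob}, with $\bu^0$ corresponding to our collection. From now on $\psi$ and $\beta$ refer to this standard structure, and $\psi^0$ refers to the given one. Let $\delta\in H'_\ZZ\otimes\RR$ span the $B$-stable line. For $\sg\in\SL(H')$, write
\[
Z(\bu,\sg):=\int_{\sg\delta}\omega=2\pi\ii\,(c\tau+d).
\]
As $\sg$ runs through $G$, the pair $(c,d)$ runs through $\RR^2\setminus0$, and $Z\ne0$.

\begin{prop}\label{orbitstd}
For every $\sg\in\SL(H')$, the vector $\psi_{\sg\sy}$ is a constant multiple of $\psi/(c\tau+d)$, and $\Delta_0(\cdot,\sg\sy)$ vanishes exactly where $c\tau+d=0$.
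\end{prop}
\begin{proof}
Let $\Pi'\subset\Pi_1$ be the subgroup of finite index which fixes the sequence of transpositions defining the covering. For $\sigma\in\Pi'$, the coverings at $\bu^0$ and $\sigma\bu^0$ are isomorphic, by a map taking $\gamma_i$ to $\pm\rho(\sigma)\gamma_i$. The signs are equal by Lemma~\ref{euler}(3). This isomorphism persists for all $\bu$ and rescales $\omega$, and $\omega$ has zero periods on $R_0$. So $Z(\sigma\bu,\bar\rho(\sigma)\sg)/Z(\bu,\sg)$ does not depend on $\sg$.

The vectors $\mathbf p,\mathbf p'$ are highest weight vectors, of weights $k_0,k_1\ge0$. Apply Lemma~\ref{liouville} to $\Delta_0/Z^{k_0}$ and to $\Delta_i/Z^{k_1}$. We obtain
\[
\Delta_0(\bu,\sg\mathbf p)=f_0(\bu)Z^{k_0},\qquad\Delta_i(\bu,\sg\mathbf p')=f_i(\bu)Z^{k_1},
\]
with nowhere vanishing $f_0,f_i$. These are polynomial identities in $\sg$, so they hold on $\SL(H')$. Thus $\psi_{\sg\sy}=(c\tau+d)^k\widetilde\psi$, where $k:=k_1-k_0$ and $\widetilde\psi$ is the solution with $(c,d)=(0,1)$. Here $k\neq0$, because $\kappa_\sg(\bu^0)$ is not constant in $\sg$ by the proof of Theorem~\ref{nonexist}.

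By Lemma~\ref{conformal}, the form $\sum\widetilde\psi_i^2du_i$ is proportional to $d\tau$. By Lemma~\ref{rauch}, it follows that $\widetilde\psi_i=\varepsilon_i\lambda\psi_i$ for a function $\lambda$ and signs $\varepsilon_i$. Now apply Lemma~\ref{conformal} to $(\varepsilon_i\psi_i)$ and $\psi_{\sg\sy}$. It shows that $(c\tau+d)^{-k}/\lambda$ is affine in $\tau$ for all real $(c,d)\ne0$. This forces $k=-1$ and $\lambda$ constant. Both structures have Stokes matrix $S$, so the $\varepsilon_i$ are equal. Finally, $k_0=k_1+1>0$ gives the statement on $\Delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
\emph{Step 1: the lattice $L$.} The eigenvalues of $s\p_s$ on $L_\sx/sL_\sx$ and on $L_\sx/L'_\sx$ are those of $V_\sx$ and $-d_M/2$. They are invariant under isometries and continuous on the set of complete points. By Propositions~\ref{limit} and~\ref{orbitstd}, the given structure therefore has the same spectrum as the standard one, and $d_M=1$.

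Since its grading operator is diagonalizable, the Levelt normal form at $s=0$ reads $Y=\Phi(s)s^Qs^{\mathsf R}C$. Here $\Phi$ is holomorphic and invertible, and $Q$ is diagonal with eigenvalues in $[-\frac12,\frac12]$. The matrix $\mathsf R$ maps the $(-\frac12)$-eigenspace of $Q$ into the $\frac12$-eigenspace and kills the other eigenspaces. Put $A:=C^{-1}\ker(Q-\frac12)$, which has dimension $b$. Then
\begin{equation}\label{LA}
L=\{\xi\in\cH\mid\xi=O(|s|^{-1/2-\epsilon})\text{ for all }\epsilon>0,\ \ \xi|_A=O(|s|^{1/2})\}.
\end{equation}
From $\M=C^{-1}\e[Q]\e[\mathsf R]C$ we get
\[
\ker(\M+1)\cap{\rm im}(\M+1)\subset A\subset\ker(\M+1)=R .
\]
Since $\chi(\gamma,(\M+1)\gamma')=I(\gamma,\gamma')$, the image of $\M+1$ is the orthogonal complement of $R$. So $R_0\subset A\subset R$, and $A/R_0$ is a line in $R/R_0\cong H'$. The same holds for the standard structure, which belongs to $G\sy$. As $\SL(H')$ is transitive on these lines, \eqref{LA} gives $L=L_{\sg\sy}$ for some $\sg\in\SL(H')$.

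\emph{Step 2: the possible vectors $\psi^0$.} Rescale $c$ so that $c\tau+d$ becomes $ct+d$. By Proposition~\ref{orbitstd} and Lemma~\ref{conformal}, the function $ct+d$ has no zero on $\U$, and the given structure has rotation coefficients
\[
\beta_{ij}+\kappa\psi_i\psi_j,\qquad\kappa=-\frac c{ct+d}.
\]
The solutions of the last two equations of \eqref{DE} for this matrix, with $d_M=1$, form a space of dimension $b$. We can list them. Let $l=\sum c_jw_j$ with $\sum c_j=0$. Since $l$ is a flat coordinate, the vector $\varphi_i:=\p_il/\psi_i$ satisfies $\p_j\varphi_i=\beta_{ij}\varphi_j$. Using $\p_j\kappa=\kappa^2\psi_j^2$, we get for $i\neq j$
\[
\p_j(\varphi_i+\kappa l\psi_i)=(\beta_{ij}+\kappa\psi_i\psi_j)(\varphi_j+\kappa l\psi_j).
\]
The vector $\varphi+\kappa l\psi$ is killed by $e$ and is homogeneous of degree $-\frac12$, so it is a solution. Together with $\psi/(ct+d)$, these vectors give $b$ independent solutions. By Lemma~\ref{rauch}, there are thus constants $c_0,\dots,c_b$ with
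\[
\psi^0_i=\psi_i\,f(q_i),\qquad f(z):=\sum_{j=1}^bc_jh(z-p_j)+\frac{c_0-c\,l}{ct+d}.
\]

\emph{Step 3: $l=0$.} The tame locus of $M$ is connected, so $\U$ maps onto it. By completeness, $f(q_i)\ne0$ at every tame point. Suppose that $l\neq0$, and choose $\nu\in\mathfrak p\cap\ZZ^b$ with $n:=\sum c_j\nu_j\neq0$. Translating $p$ by $\nu$ or by $\tau\nu$ does not change $F$. It adds to $f$ the constant
\[
-\frac{2\pi\ii\,cn}{ct+d}\qquad\text{or}\qquad\frac{dn}{ct+d}
\]
respectively. Fix $\tau$ from a tame point. One of the two constants is non-zero; call it $\varepsilon$. Then $f(q_i)\notin\varepsilon\ZZ$ at all tame points with this $\tau$.

If $m\ge3$, fix also $p$ from that tame point. The tame $F$ form a non-empty Zariski open subset of a vector space of dimension $m$. The critical points determine $F$ up to $F\mapsto aF+a'$, so the critical points of these functions form an infinite constructible subset of the elliptic curve. This subset has finite complement. But the non-constant elliptic function $f$ takes values in $\varepsilon\ZZ$ at infinitely many points, which is a contradiction.

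If $m=2$, then $b=2$ and $p=(v,-v)$. Every point of $M$ is tame, and $F$ is even, so $z=0$ is a critical point. As a function of $v$, the value $f(0)=-2c_1h(v)+O(1)$ has a pole at $v=0$. So it takes all sufficiently large values, including some in $\varepsilon\ZZ$. This is again a contradiction.

Hence $l=0$ and $\psi^0=c_0\psi/(ct+d)$. The two structures have the same canonical coordinates, so this proves the claim.
\end{proof}

\begin{rem}
The change of metric $\eta\mapsto\eta/(c\tau+d)^2$ is Dubrovin's inversion symmetry \cite[Appendix~B]{Du1}, combined with affine changes of $\tau$. For coprime integers $c,d$, it amounts to normalizing the primitive form on another integral cycle.
\end{rem}

\end{document}
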